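\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\P{\mathbb{P}}\def\E{\mathbb{E}}
\def\eps{\varepsilon}\def\L{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Depinning in the random obstacle model]{Infinite-order depinning, first-order depinning and a sub-ballistic phase for a semi-linear PDE with independent random obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the random obstacle model a constant force drives an interface through obstacles with lattice positions and i.i.d.\ strengths. One expects a single critical force, above which the velocity grows like a power. We show that this picture fails in three ways, already for bounded strengths. In every dimension $d$ and for every obstacle shape, weak disorder makes the transition of infinite order. We identify the critical force $F_c$, bound the velocity by $\exp(-c(F-F_c)^{-d/4})$, and find the order of its logarithm under a non-degeneracy condition. For tilted lines among narrow obstacles, the velocity jumps at $F_c$. For a suitable Bernoulli law, there is a whole interval of forces at which the interface is neither pinned nor ballistic.
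\end{abstract}

\maketitle

\section{Introduction}

We study an interface in $\R^{d+1}$ which is the graph of the solution $u$ of
\begin{align}
&u_t=\Delta u+f(x,u)+F\quad\text{in }\R^d\times(0,\infty),\label{eq}\\
&u(x,0)=\eta\cdot x.\label{ic}
\end{align}
Here $F>0$ is the driving force and $\eta$ is the mean slope. The field $f$ consists of obstacles which sit on a lattice and have independent, identically distributed strengths. This is the random obstacle model of Coville, Dirr and Luckhaus \cite{CDL}, a version of the quenched Edwards--Wilkinson equation. They proved for $d=1$ that a finite force prevents pinning, even if the strengths have exponential tails.

Our objective is to understand the transition between pinning and motion. The expectation, recalled in \cite{CDL} and supported by the physics literature \cite{NF,BN}, has three parts:
\begin{enumerate}
\item[(A)] a single critical force $F_c$ separates pinning from motion with positive velocity;
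\item[(B)] the velocity tends to zero as $F\downarrow F_c$;
\item[(C)] it does so like a power of $F-F_c$.
\end{enumerate}

The main contribution of this paper is to show that none of these holds in general for \eqref{eq}. Theorem \ref{T1} determines the critical behaviour for weak disorder: (A) and (B) hold, but the velocity vanishes faster than every power. Theorem \ref{T2} gives a class of media where (A) holds and (B) fails. Theorem \ref{T3} gives a medium where (A) fails.

For periodic $f$, Dirr and Yip \cite{DY} proved (A)--(C) under a non-degeneracy condition, with exponent $1/2$. By Theorem \ref{T1}, arbitrarily weak randomness destroys this law. For random obstacles, pinning at small forces was proved in \cite{DDS}, and positive speed at large forces in \cite{DS12}. Bodineau and Teixeira \cite{BT} asked whether there is an intermediate, sub-ballistic regime, and excluded it for a particular discrete dynamics. Dondl and Scheutzow \cite{DS17} found such a regime in discretised models with strongly dependent obstacles, and left the independent case open. For a recent account see \cite[Section 2]{FI}. Theorem \ref{T3} shows that the regime does occur for the PDE with independent strengths.

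Each mechanism has a precedent. In Theorem \ref{T1} the interface advances by nucleation in rare weak regions, as in the theory of Lifshitz tails \cite{Li} and of smeared phase transitions \cite{Vo}. In Theorem \ref{T2} two pinned facets are held by one rare corner. Jeong, Kahng and Kim \cite{JKK} proposed this mechanism, without proof, for the quenched KPZ equation with negative nonlinearity. In Theorem \ref{T3} the stationary solutions follow paths of oriented percolation, as in the automaton of Tang and Leschhorn \cite{TL}.

Theorems \ref{T1} and \ref{T2} need no tuning of the law, whereas Theorem \ref{T3} needs one probability to be critical. All three use the lattice positions of the obstacles. We make no claim about exponential strengths or Poisson positions, for which (C) may well be true. We also do not prove that $u/t$ converges; our bounds apply to its upper and lower limits.

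The paper is organised as follows. Section 2 contains the model and the results. In Section 3 we study a periodic auxiliary problem and associate discrete paths with stationary solutions. Section 4 contains deterministic estimates and Section 5 probabilistic ones. In Section 6 we conclude. The subsection titles indicate which theorem they serve.

\section{Results and Definitions}

\subsection{The random field $f$}

\begin{definition}[Random field]
Let $\Z^*:=\Z+1/2$. Let $\phi\in C_c^\infty((-\frac12,\frac12)^{d+1})$ be nonnegative and not identically zero. Let $l(i,j)$, $(i,j)\in\Z^d\times\Z^*$, be independent copies of a bounded random variable $l\ge0$. Then
$$f(x,s):=-\sum_{(i,j)\in\Z^d\times\Z^*}l(i,j)\,\phi(x-i,s-j).$$
We write $a$ and $b$ for the minimum and maximum of the support of $l$. The periodic fields with all strengths equal to $a$, respectively $b$, are $f_a$ and $f_b$. We set $\Lambda:=b\|\partial_s\phi\|_\infty$.
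\end{definition}

In \cite{CDL} a deterministic function is added to centre the field. We take it to be constant and absorb it in $F$.

\begin{definition}
The interface is \emph{pinned} if $\sup_tu(x,t)<\infty$ for every $x$. Its lower and upper velocities are
$$v_-(F):=\inf_x\liminf_{t\to\infty}\frac{u(x,t)}t,\qquad v_+(F):=\sup_x\limsup_{t\to\infty}\frac{u(x,t)}t .$$
\end{definition}

\begin{definition}\label{ND}
Let $F_0$ be the supremum of all $F$ for which some $\Z^d$-periodic function $w$ satisfies $\Delta w+f_a(x,w)+F\le0$. We call $f_a$ \emph{non-degenerate} if every periodic solution of
\begin{equation}\label{per}
\Delta w+f_a(x,w)+F_0=0
\end{equation}
satisfies $\int_{[0,1]^d}\partial_s^2f_a(x,w)\,\psi^3\ne0$. Here $\psi>0$ is the principal periodic eigenfunction of $\L:=\Delta+\partial_sf_a(x,w)$.
\end{definition}

This is the usual saddle-node condition. It holds, for example, if $a>0$ is small and the global maxima of $s\mapsto\int\phi(x,s)\,dx$ are non-degenerate. Indeed, as $a\to0$, $\psi$ approaches a constant and $w$ approaches, modulo $\Z^*$, one of these maximum points.

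\subsection{Results}
Put $\pi(s):=\P(l\le a+s)$.

\begin{theo}[Infinite order]\label{T1}
Let $d\ge1$ and $\eta=0$. For every $\phi$ and every $a>0$ there is $\theta>0$ such that the following holds almost surely for every law with $a<b\le a+\theta$.
\begin{enumerate}
\item The interface is pinned for $F\le F_0$, and $v_-(F)>0$ for $F>F_0$.
\item There are $c,C>0$ such that, for small $\eps>0$,
$$v_+(F_0+\eps)\le\exp\big(-c\,\eps^{-d/4}\,|\log\pi(C\eps)|\big).$$
\item If $f_a$ is non-degenerate, then also
$$v_-(F_0+\eps)\ge\exp\big(-C\eps^{-d/4}\,|\log\pi(c\eps)|\big).$$
\end{enumerate}
\end{theo}

In the non-degenerate case, $\log(1/v_\pm)$ is therefore of order $\eps^{-d/4}$ if $l$ has an atom at $a$. It is of order $\eps^{-d/4}\log(1/\eps)$ if $l$ is uniformly distributed.

In the next two theorems, $\chi$ and $\vartheta$ are smooth nonnegative functions supported in $[-1,1]$, and $\chi$ is even.

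\begin{theo}[First order]\label{T2}
Let $d=1$ and $0<\eta<1$. Suppose that $b>2$, $a>b-1$ and $\P(l=b)=0$. Let
$$\phi(x,s)=\delta^{-2}\chi(x/\delta^2)\,\vartheta(s/\delta),\qquad\textstyle\int\chi=1,\quad\max\vartheta=\vartheta(0)=1 .$$
For all small $\delta$ there are constants $F_c=b-1+O(\delta)$ and $v_0>0$ such that, almost surely, the interface is pinned for $F<F_c$ and
$$v_-(F)\ge v_0\quad\text{for all }F\ge F_c .$$
\end{theo}

The uniform law on $[5/2,3]$ is an example. The equation for $u-\eta x$ is the cell problem for the slope $\eta$ in \cite{CDL}.

Let $p_c\in(0,1)$ be the critical probability of oriented site percolation on $\Z^2$ with steps $(1,0)$ and $(1,\pm1)$.

\begin{theo}[Sub-ballistic phase]\label{T3}
Let $d=1$ and $\eta=0$. Let $\P(l=25)=p_c$ and $\P(l=0)=1-p_c$. With $\kappa=10^{-3}$ let
$$\phi(x,s)=\delta^{-1}\chi(x/\kappa)\,\vartheta(s/\delta),$$
where $\chi\le1$, $\chi=1$ on $[-\frac12,\frac12]$, $\vartheta>0$ on $(-1,1)$ and $\int\vartheta=1$. If $\delta$ is small, then almost surely, for all $F\in[11,12]$ and all $x$,
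$$\lim_{t\to\infty}u(x,t)=+\infty\qquad\text{and}\qquad\lim_{t\to\infty}\frac{u(x,t)}t=0 .$$
\end{theo}

\section{Auxiliary problem and blocked paths}

\subsection{Comparison}
A \emph{supersolution} at force $F$ is a continuous function $W$ with $\Delta W+f(x,W)+F\le0$ in the sense of distributions. Subsolutions are defined with the opposite sign. The minimum of two supersolutions is a supersolution.

The \emph{flow} from $Z$ is the solution of \eqref{eq} with initial value $Z$. The \emph{Dirichlet flow} in a domain has $Z$ as its initial and boundary values. If $Z$ is a subsolution, either flow increases in time and stays below every supersolution above $Z$. If there is such a supersolution, the flow converges to the least one, which is a solution. At a fixed time, the Dirichlet flow in a large ball approximates the flow near the centre. Balls $B_r(y)$ are closed, and $B_r=B_r(0)$.

Integer constants are subsolutions, because $f$ vanishes at integer heights. So $u_t\ge0$ if $\eta=0$. The function $u_t$ solves a heat equation with a potential bounded by $\Lambda$. Hence $u_t(\cdot,t+s)$ lies between $e^{\mp\Lambda s}e^{s\Delta}u_t(\cdot,t)$. Comparing the heat kernels at times $R$ and $2R$ gives
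\begin{equation}\label{har}
u_t(y,t+R)\le e^{CR}u_t(x,t+2R)\qquad\text{for }|x-y|\le2R,\ R\ge1 .
\end{equation}

\subsection{The periodic problem (Theorem \ref{T1})}
Let $a>0$.

\begin{lem}\label{Lper}
We have $0<F_0<\infty$. Every periodic supersolution of \eqref{per} is a solution. Periodic solutions exist and are strictly ordered. There is a least nonnegative one, $w_*$, and $w_*>0$.
\end{lem}

\begin{proof}
Integration over a period gives $F_0\le a\|\phi\|_\infty$. Choose a height $s_0$ and a smooth periodic $g\ge0$ of mean one, supported where $f_a(\cdot,s_0)<0$. If $P$ is periodic with $\Delta P=g-1$, then $s_0+FP$ is a supersolution for small $F$. So $F_0>0$.

For $0<F<F_0$ the flow from $0$ converges to a periodic solution. These solutions have uniformly bounded Laplacians. After adding integers, they converge to a solution of \eqref{per} along a sequence $F\uparrow F_0$.

Suppose a periodic supersolution of \eqref{per} is not a solution. By the strong maximum principle, its flow has a strictly negative time derivative at time $1$. This gives a periodic supersolution at a larger force, which is impossible. In particular the minimum of two periodic solutions is a solution, so they are strictly ordered. Finally, $w_*$ is the limit of the flow from $0$.
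\end{proof}

Near a periodic solution, a change of the unknown turns supersolutions into supersolutions of a linear equation.

\begin{lem}\label{Lnf}
Let $w$ be a periodic solution of \eqref{per}. Then $\L\psi=0$. There are smooth functions $U(x,z)$, periodic in $x$, and $\lambda(z)\ge0$, defined for $|z|\le2z_0$, with
$$U(\cdot,0)=w,\qquad U_z>0,\qquad\Delta_xU+f_a(x,U)+F_0=\lambda(z).$$
If $f_a$ is non-degenerate, then $\lambda(z)\ge cz^2$ and $w$ is isolated.

Let $\eps\ge0$. Let $W\ge U(\cdot,-z_0)$ have locally bounded Laplacian and satisfy $\Delta W+f_a(x,W)+F_0+\eps\le0$ on $\{W<U(\cdot,2z_0)\}$. Define $z(x)$ by $U(x,z(x))=\min(W(x),U(x,z_0))$. For a suitable constant $M$, the function $k:=(1-e^{-Mz})/M$ satisfies
\begin{equation}\label{nf}
-\dv\big(U_z(x,z(x))^2\,\nabla k\big)\ge c\,(\lambda(z)+\eps)\,1_{\{z<z_0\}} .
\end{equation}
\end{lem}

\begin{proof}
If the principal eigenvalue were not zero, $w+t\psi$ would be a strict supersolution for small $t$ of a suitable sign. This contradicts the definition of $F_0$.

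Apply the implicit function theorem to
$$\Delta U+f_a(x,U)+F_0=\lambda,\qquad\textstyle\int(U-w)\psi=z\int\psi^2 .$$
The linearisation in $(U,\lambda)$ is invertible, because $\psi$ spans the kernel of the symmetric operator $\L$ and $\int\psi>0$. A negative value of $\lambda$ would again contradict the definition of $F_0$. Differentiation gives $U_z(\cdot,0)=\psi$, $\lambda'(0)=0$ and $\lambda''(0)\int\psi=\int\partial_s^2f_a\,\psi^3$. All periodic solutions near $w$ lie on this curve. This proves the first part.

Where $W=U(x,z(x))$, the chain rule gives
$$U_z\big(\Delta W+f_a(x,W)+F_0\big)=\dv(U_z^2\nabla z)-U_zU_{zz}|\nabla z|^2+U_z\lambda(z).$$
For $M>\sup|U_{zz}|/U_z$ it follows that
$$\dv(U_z^2\nabla k)=e^{-Mz}\big(\dv(U_z^2\nabla z)-MU_z^2|\nabla z|^2\big)\le-e^{-Mz}U_z(\lambda+\eps).$$
Truncating from above at $z_0$ gives \eqref{nf}.
\end{proof}

\begin{lem}\label{Lliou}
Let $W\ge0$ be a supersolution of \eqref{per} on $\R^d$ with bounded Laplacian. If $W\ge1$ on a half-space, then $W>1$ everywhere.
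\end{lem}

\begin{proof}
Put $w:=\inf_{n\in\Z^d}W(\cdot+n)$. By Harnack's inequality and gradient estimates, $w$ is a Lipschitz periodic supersolution. So it is a solution, by Lemma \ref{Lper}. Apply Lemma \ref{Lnf} with $\eps=0$. Then $k\ge0$ is a supersolution of a uniformly elliptic equation in divergence form, and $\inf k=0$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives
$$\frac1{|B_{2r}|}\int_{B_{2r}}k\le C\inf_{B_r}k\longrightarrow0\qquad(r\to\infty).$$
On the half-space, $k\ge c\min(W-w,1)\ge c(1-w)_+$. So the periodic function $(1-w)_+$ has mean zero. Thus $w\ge1$, and $W\ge w\ge w_*+1>1$.
\end{proof}

\subsection{Blocked paths among narrow obstacles (Theorem \ref{T2})}\label{Snarrow}
Here and in Section \ref{Stent}, $\delta$ is small, constants do not depend on $\delta$ unless indicated, and the strengths are arbitrary numbers in $[a,b]$. Put
$$\omega:=\tfrac13\min(b-2,\,a-b+1),\qquad F_+:=b-1+\omega,\qquad\mathcal I:=[b-1-\omega,F_+].$$
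Thus $1+2\omega\le F\le a-2\omega$ for $F\in\mathcal I$. The field vanishes outside the \emph{columns} $I_i:=[i-\delta^2,i+\delta^2]$. Write $\chi_i(x):=\delta^{-2}\chi((x-i)/\delta^2)$, and let $P$ be the periodic function with $P''=\sum_i\chi_i-1$ and $P(0)=0$.

For a sequence $y=(y_i)$ with linear interpolation $\tilde y$, put $Y_F[y]:=\chi_0*\tilde y+FP$. With the discrete Laplacian $\Delta_d$,
\begin{equation}\label{Y}
Y_F[y]''+F=\sum_i(F+\Delta_dy_i)\chi_i .
\end{equation}
If the increments of $y$ are bounded by $2$, then $Y_F[y]=y_i+O(\delta^2)$ on $I_i$. In particular, if $y_i\in\Z^*$, then $Y_F[y]$ is a supersolution on $I_i$ as soon as $F+\Delta_dy_i\le(1-C\delta)\,l(i,y_i)$. We use three such functions.
\begin{itemize}
\item $S:=Y_1[h^0-2\delta]$, where $h^0_i:=\lfloor\eta i\rfloor+\frac12$. It meets no obstacle and is a subsolution for $F\ge1$.
\item For $(i,j)\in\Z\times\Z^*$, $B^-_{ij}:=Y_{F_+}[y]$ with $y_k=j+4\delta1_{\{k\ge i\}}$. It is a supersolution on $(-\infty,i-\delta^2)$ for $F\le F_+$.
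\item $B^+_{ij}:=Y_{F_+}[y]$ with $y_k=j+k-i+4\delta1_{\{k\le i\}}$. It is a supersolution on $(i+\delta^2,\infty)$ for $F\le F_+$.
\end{itemize}

Let $F\in\mathcal I$, and let $J=[n_-,n_+]$ have integer endpoints and length at least $4$. Let $W$ be the limit of the Dirichlet flow from $S$ in $J$. It exists, since a suitable $B^-_{ij}$ lies above $S$ on $J$. The \emph{blocked path} of $W$ is
$$h_i:=\min\{j\in\Z^*:\ W(i)\le j+2\delta\},\qquad n_-\le i\le n_+ .$$
Note that $h_{n_\pm}=h^0_{n_\pm}$.

\begin{lem}\label{Lpath}
We have $|W'|\le C$, $h_{i+1}-h_i\in\{0,1\}$ and $|W(i)-h_i|\le3\delta$. At interior sites,
\begin{equation}\label{force}
l(i,h_i)\ge F+\Delta_dh_i-13\delta,\qquad\phi_i(x):=\phi(x-i,W(x)-h_i)\ge\frac\omega{2b}\chi_i(x).
\end{equation}
\end{lem}

\begin{proof}
Suppose $W(i-\delta^2)\le j+3\delta$. Then $h^0_i\le j$, so $B^-_{ij}\ge S$ to the left of $i-\delta^2$. Replacing $W$ there by $\min(W,B^-_{ij})$ gives a supersolution above $S$. By minimality, $W\le B^-_{ij}$ to the left of $i-\delta^2$. In the same way, $W(i+\delta^2)\le j+3\delta$ implies $W\le B^+_{ij}$ to the right of $i+\delta^2$.

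The least possible choices of $j$ give $W(i-1-\delta^2)\le W(i-\delta^2)+C$ and $W(i+1+\delta^2)\le W(i+\delta^2)+C$. Since $\int|W''|\le C$ on unit intervals, $|W'|\le C$. So $W$ varies by $O(\delta^2)$ on each column, and we may take $j=h_i$ above. This gives $h_{i-1}\le h_i$ and $h_{i+1}\le h_i+1$.

Let $m_i:=-\int_{I_i}f(x,W)\,dx$. At interior sites, $\Delta_dW(i)=m_i-F+O(\delta^2)$. Put $e_i:=h_i-W(i)\in[-2\delta,1-2\delta)$. At the endpoints $e_i\le3\delta$. At an interior maximum of $e$ we have $\Delta_dW(i)\ge\Delta_dh_i\ge-1$, so $m_i>0$. Then $W$ meets an obstacle in $I_i$, which forces $e_i\le2\delta$. Hence $|e_i|\le3\delta$ everywhere, and
$$l(i,h_i)\int\phi_i=m_i\ge F+\Delta_dh_i-13\delta\ge\omega .$$
Both claims in \eqref{force} follow, because $\vartheta\le1$ and $\vartheta((W-h_i)/\delta)$ varies by $O(\delta)$ on $I_i$.
\end{proof}

\begin{definition}\label{Dblock}
Consider media in which finitely many obstacles have strength $b$ and all others have strength $a$. A force $F\in\mathcal I$ is \emph{blocking} if some such medium has a supersolution $Z$ on $\R$ for which $Z(x)-\max(x,0)$ is bounded. Let $F_c$ be the supremum of the blocking forces.
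\end{definition}

\begin{lem}\label{LFc}
$b-1-C\delta\le F_c\le b-1+14\delta$.
\end{lem}

\begin{proof}
The lower bound follows from \eqref{Y} with $y_i=\frac12+\max(i,0)$. At $F=b-1+14\delta$, \eqref{force} excludes $\Delta_dh_i=1$. So $h_i=\min(h^0_{n_-}+i-n_-,\,h^0_{n_+})$, and $W(0)\to\infty$ as $J$ exhausts $\R$, in every medium. If $F$ were blocking, an integer translate of $Z$ would lie above $S$ and bound $W$ in the translated medium.
\end{proof}

\subsection{Blocked paths among flat obstacles (Theorem \ref{T3})}
Call $(i,j)$ \emph{open} if $l(i,j)=25$. An \emph{open path} is a sequence of open sites $(i,h_i)$, with consecutive $i$, such that $|h_{i+1}-h_i|\le1$.

\begin{lem}\label{Lflat}
Let $\delta$ be small and $F\in[11,12]$.
\begin{enumerate}
\item An open path from column $i_1$ to column $i_2$ gives a supersolution $W$ on $(i_1,i_2)$ with $\min h-1\le W\le\max h+3$, $|W'|\le C_\delta$ and $W''\le C_\delta$.
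\item If a nonnegative stationary solution exists on $\R$, then there is an infinite open path.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $s_0\in(-1,1)$ with $50\int_{s_0}^1\vartheta>7.05^2$. Let $V$ be the even solution of
$$V''=25\delta^{-1}\vartheta(V/\delta)-F,\qquad V(0)=s_0\delta,\quad V'(0)=0 .$$
As $\delta\to0$, $V(\delta\,\cdot)/\delta$ converges to the solution of $\tilde V''=25\vartheta(\tilde V)$. So $V$ reaches the height $\delta$ at a point $x=O(\delta)$, with a slope between $7.05$ and $7.1$. From there to $x=1$ it is a parabola above $\delta$. Thus $-\delta\le V\le3$ on $[-1,1]$ and $V(1)>V(0)+1$. Moreover, $h_i+V(\cdot-i)$ is a supersolution on $(i-1,i+1)$. On $[i,i+1]$ put
$$W(x):=\min\big(h_i+V(x-i),\ h_{i+1}+V(x-i-1)\big).$$
Near $x=i$ this equals $h_i+V(x-i)$, so $W$ is a supersolution.

(2) Let $W$ be the solution and $I_i=[i-\kappa,i+\kappa]$. We have $(W'^2/2+FW)'=-fW'$. On an interval where $W$ is monotone and meets $N$ obstacles, $W'^2/2+FW$ therefore changes by at most $25N$. This has two consequences.

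First, if $W'$ vanishes somewhere in $I_i$, then $|W'|\le7.1$ on $I_i$. Indeed, as long as $|W'|\le8$, the height changes by at most $16\kappa$. So $N\le1$ and $W'^2\le50+32F\kappa<7.1^2$.

Second, if $W'<0$ on $I_i$, then $W'$ increases by at most $7.1$ across $I_i$. To see this, let $q$ and $q'$ be the values of $|W'|$ at the left and right ends. Then $q^2-q'^2\le50N$, and $|W'|\le q+24\kappa$ on $I_i$. If $q\le1/(8\kappa)$, then $N\le1$. Otherwise $N\le20\kappa q$, and $q-q'\le50N/q\le1$.

Between two columns, $W'$ decreases by more than $10$. If $W'(i+\kappa)\le0$, the two facts show that $W'$ stays negative and loses at least $2$ per period. This contradicts $W\ge0$. By symmetry, $W'(i-\kappa)<0<W'(i+\kappa)$ for every $i$. So $W$ meets an open obstacle $(i,h_i)$, and $|W'|\le7.1$ and $|W-h_i|\le\delta+15\kappa$ on $I_i$. Between the columns $W''=-F$. Hence
$$|h_{i+1}-h_i|\le7.1-\tfrac F2(1-2\kappa)+2\delta+30\kappa<2 .\qedhere$$
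\end{proof}

\section{A priori estimates}

\subsection{Spreading and nucleation (Theorem \ref{T1})}
Put $C_0:=F_0+2+(a+1)\|\phi\|_\infty$.

\begin{lem}\label{Lspread}
There is an integer $n\ge d$ with the following property. Let $W\in C^2(B_{2n})$ satisfy $W\ge0$, $|\Delta W|\le C_0$ and $\Delta W+f_a(x,W)+F_0\le1/n$. If $W\ge1$ on $B_n$, then $W\ge1$ on $B_{n+1}$.
\end{lem}

\begin{proof}
Otherwise there are such functions $W_n$ for all large $n$, and points $x_n\in B_{n+1}\setminus B_n$ with $W_n(x_n)<1$. Translate by a lattice point nearest to $x_n$. By Harnack's inequality and elliptic estimates, a subsequence converges in $C^1_{loc}(\R^d)$. The limit satisfies the hypotheses of Lemma \ref{Lliou} and is at most $1$ at some point, a contradiction.
\end{proof}

We fix this $n$ and put $\theta:=\min\big(1,\,1/(2n\|\phi\|_\infty)\big)$.

\begin{lem}\label{Lnuc}
There is $H$ such that for every $\eps\in(0,1)$ there is $R(\eps)\ge2n$ with the following property. If $W\in C^2(B_{R(\eps)})$ is nonnegative and
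$$\Delta W+f_a(x,W)+F_0+\eps\le0\quad\text{on }\{W<H\},$$
then $W\ge1$ on $B_n$. If $f_a$ is non-degenerate, one can take $R(\eps)\le C\eps^{-1/4}$.
\end{lem}

\begin{proof}
The flow from $0$ in the medium $f_a$ at force $F_0+\eps$ is periodic. Its oscillation is bounded by a constant independent of $\eps$. It cannot converge, so at some time it lies between $2$ and a constant $H-1$. Up to this time, the Dirichlet flow from $0$ in $B_R$ stays below $H$, and hence below $W$. For large $R$ it exceeds $1$ on $B_n$. This proves the first claim.

Now let $f_a$ be non-degenerate, and assume $H\ge\sup w_*+2$. By Lemmas \ref{Lper} and \ref{Lnf} and compactness, there are only finitely many periodic solutions $w_*=w_1<\dots<w_q=w_*+1$ between $w_*$ and $w_*+1$. Let $U_i$ be the corresponding curves. It suffices to treat small $\eps$. We raise the lower bound for $W$ by alternating two steps.

\emph{Step 1: between two solutions.} Suppose $W\ge Z$ on $B_r$. Here either $Z=0$ and $i=1$, or $Z=U_{i-1}(\cdot,z_1)$ with a small fixed $z_1>0$. Then $Z$ is a subsolution of \eqref{per}, and its flow increases uniformly to $w_i$. Comparison with Dirichlet flows shows that, for any $\iota>0$, $W\ge w_i-\iota$ on $B_{r-C(\iota)}$.

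\emph{Step 2: through a solution.} Use the function $k$ of Lemma \ref{Lnf} for $w_i$. Fix a small $k_1>0$ and let $\eps\le k_1^2$. Suppose $k\ge m$ on $B_r$, where $|m|\le k_1$. Put $\tau:=(m^2+\eps)^{1/2}$. On $\{k<m+\tau/4\}$ the right side of \eqref{nf} is at least $c\tau^2$.

On a ball $B\subset B_r$ of radius $\tau^{-1/2}$, let $\zeta$ solve $-\dv(U_z^2\nabla\zeta)=1$ with zero boundary values. By scaling and the standard estimates \cite[Chapter 8]{GT}, $\zeta\le C/\tau$ on $B$ and $\zeta\ge c/\tau$ at the centre. For a small constant $c_1$ we have $c_1\tau^2\zeta\le\tau/4$, and the maximum principle gives $k\ge m+c_1\tau^2\zeta$ on $B$. Hence
$$k\ge m+c_2\tau\quad\text{on }B_{r-\tau^{-1/2}} .$$
Iterate this from $m=-k_1$ until $m\ge k_1$. While $|m|\ge\sqrt\eps$, the numbers $\tau$ change geometrically. A bounded number of steps has $|m|\le\sqrt\eps$. So the total loss of radius is at most $C\eps^{-1/4}$.

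After finitely many applications of the two steps, $W\ge w_*+1-\iota\ge1$ on $B_{R-C\eps^{-1/4}}$.
\end{proof}

We transfer these lemmas to the evolution. Let $F=F_0+\eps$ with $\eps\in(0,1)$, and let $R:=R(\eps/2)$. Call $y\in\Z^d$ \emph{$j$-weak} if all obstacles meeting $B_R(y)\times[j,j+H]$ have strength at most $a+\eps/(4\|\phi\|_\infty)$.

\begin{lem}\label{Ldyn}
Let $\eta=0$ and $b\le a+\theta$. There are $T_0\le C$ and $T_1\le e^{CR}/\eps$ such that, for $y\in\Z^d$, integers $j$ and $t\ge0$:
\begin{enumerate}
\item if $u(\cdot,t)\ge j$ on $B_{2n}(y)$ and $u(\cdot,t)\ge j+1$ on $B_n(y)$, then $u(\cdot,t+T_0)\ge j+1$ on $B_{n+1}(y)$;
\item if $u(\cdot,t)\ge j$ on $B_R(y)$ and $y$ is $j$-weak, then $u(\cdot,t+T_1)\ge j+1$ on $B_n(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u(\cdot,t)\ge j$ on a ball $B$ of radius $r\ge1$. Let $\sigma\in(0,1)$ and $T=2r+e^{Cr}/\sigma$. Suppose $u(x,t+T)<j+1$ for some $x\in B$. Then $u_t(x,s)\le1/(T-2r)$ for some $s\in[t+2r,t+T]$. By \eqref{har}, $0\le u_t\le\sigma$ on $B$ at the time $s-r$.

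Let $W$ be $u-j$ at that time. For (1) take $B=B_{2n}(y)$ and $\sigma=1/(2n)$. Since $f\ge f_a-1/(2n)$, Lemma \ref{Lspread} applies to $W$. For (2) take $B=B_R(y)$ and $\sigma=\eps/4$, and apply Lemma \ref{Lnuc} with $\eps/2$. In both cases the conclusion persists, because $u_t\ge0$.
\end{proof}

\subsection{Barriers (Theorem \ref{T1})}
An \emph{$R$-cube} is a set $Ry+[0,R)^d$ with $y\in\Z^d$. Fix $j_0\in\Z^*$ such that $\phi(x,w_*(x)-j_0)$ is not identically zero. This is possible because $F_0>0$.

\begin{lem}\label{Lbar}
For $\alpha\in(0,1)$ there are $K,c>0$ such that the following holds for small $\eps$ and $R:=\lfloor c\eps^{-1/4}\rfloor$. For $j\ge1$, let $D_j$ be the union of the $R$-cubes containing fewer than $\alpha R^d$ sites $i$ with $l(i,j_0+j)>a+K\eps$. Then there is $W_j$ with $w_*+j-\frac12\le W_j\le w_*+j$ and
$$\Delta W_j+f(x,W_j)+F_0+\eps\le1_{D_j} .$$
\end{lem}

\begin{proof}
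Put $s(x):=K\eps\sum_i\phi(x-i,w_*(x)-j_0)$, where the sum runs over the sites with $l(i,j_0+j)>a+K\eps$. Let $g\ge0$ be the bounded solution of $(R^{-2}-\L)g=s$, with $\L$ taken at $w_*$. Comparison with a multiple of $\psi$ gives $g\le CK\eps R^2$.

We have $\psi\L(\psi\,\cdot)=\dv(\psi^2\nabla\,\cdot)$. By Aronson's Gaussian lower bound \cite{Ar}, the Green function of $R^{-2}-\L$ is therefore at least $c_1R^{2-d}$ at distances up to $2dR$. So $g\ge c_2K\alpha\eps R^2$ outside $D_j$, with $c_2$ independent of $K$. Set $K:=2/(c_2\alpha)$ and $W_j:=w_*+j-g$. Taylor's formula gives
\begin{align*}
\Delta W_j+f(x,W_j)+F_0+\eps&\le-\L g-s+Cg^2+CK\eps g+\eps\\
&=\eps-\big(R^{-2}-Cg-CK\eps\big)g .
\end{align*}
If $c$ is small, then $g\le\frac12$ and the bracket is at least $R^{-2}/2$. So the right side is at most $\eps$ everywhere, and at most $0$ outside $D_j$.
\end{proof}

\subsection{The shape of a blocked path (Theorem \ref{T2})}\label{Stent}
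Put $K:=100b/\omega$ and $\mu:=(\Lambda+1)^{1/2}$. Let $0<\nu\le K\delta$ be small, depending on $\delta$. Call an obstacle \emph{strong} if its strength exceeds $b-K\delta$, and \emph{extreme} if it exceeds $b-\nu$. An interior site $i$ of a blocked path is called strong or extreme if $(i,h_i)$ is.

\begin{lem}\label{Ltent}
There is $c_\delta>0$ with the following property. Let $F=F_c-\sigma$ with $0<\sigma\le c_\delta\nu e^{-\mu n}$. Suppose the blocked path on $J$ has $N$ strong sites and no $n$ consecutive extreme sites. Then
$$h_k\ge\min(h^0_{n_-}+k-n_-,\ h^0_{n_+})-N\qquad\text{for }n_-\le k\le n_+ .$$
\end{lem}

\begin{proof}
We claim that there are no interior sites $i\le i'$, neither of them strong, with $h_{i-1}=h_i$ and $h_{i'+1}=h_{i'}+1$. Given such a pair, we show that $F_c+\sigma$ is blocking, which is impossible.

\emph{Step 1: gaining force.} Let $s:=\frac\nu2\sum\phi_k$, summed over the non-extreme sites $k\in[i,i']$. Let $g>0$ be the bounded solution of $\mu^2g-g''=s$ on $\R$. For small $\nu$ we have $g\le\delta$. The Green function is $e^{-\mu|x|}/(2\mu)$, and each point of $[i-1,i'+1]$ is within distance $n+2$ of a site in the sum. So \eqref{force} gives $g\ge2\sigma$ on this interval, if $c_\delta$ is small.

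Let $r=r_1+r_2$, where $r_1''=10\delta\chi_i$ and $r_1=0$ to the right of $I_i$, while $r_2''=10\delta\chi_{i'}$ and $r_2=0$ to the left of $I_{i'}$. On $I_i$ and $I_{i'}$ we have $r=O(\delta^3)$, and between them $r=0$. Put $Z_0:=W-g+r$ on $(i-1+\delta^2,i'+1-\delta^2)$. There,
$$Z_0''+f_b(x,Z_0)+F\le(\Lambda-\mu^2)g+s+(10\delta+C\delta^2)(\chi_i+\chi_{i'})-\sum_{k=i}^{i'}\big(b-l(k,h_k)\big)\phi_k .$$
Half of the last sum dominates $s$. By \eqref{force}, the other half is at least $25\delta\max(\chi_i,\chi_{i'})$. So the right side is at most $-g\le-2\sigma$. Hence $Z_0$ is a supersolution for $f_b$ at force $F_c+\sigma$.

\emph{Step 2: attaching two facets.} Up to errors $O(\delta^2)$, we have
\begin{align*}
Z_0&\le h_i+2\delta,&B^-_{ih_i}&=h_i+4\delta&&\text{at }i-\delta^2,\\
Z_0&\ge h_i+6\delta,&B^-_{ih_i}&=h_i&&\text{at }i-1+\delta^2 .
\end{align*}
We take $\min(Z_0,B^-_{ih_i})$ between these two points and $B^-_{ih_i}$ further to the left. On the right we attach $B^+_{i'h_{i'}}$ in the same way. The result is a supersolution as in Definition \ref{Dblock}. This proves the claim.

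Let $m$ be the largest interior site which is not strong and has $h_{m+1}=h_m+1$. If there is none, let $m=n_-$. By the claim, every horizontal step to the left of $m$ ends at a strong site. So $h_k\ge h_{n_-}+k-n_--N$ for $k\le m$. Every upward step starting to the right of $m$ starts at a strong site. So $h_k\ge h_{n_+}-N$ for $k>m$.
\end{proof}

\section{Probabilistic Estimates}

\subsection{Barriers with defects (Theorems \ref{T1} and \ref{T3})}

\begin{lem}\label{Lslow}
There are $\rho_0=\rho_0(d)>0$ and $C=C(d,\Lambda)$ with the following property. Let $\eta=0$, $M\ge1$, $R\ge C+\log M$ and $0<\rho\le\rho_0$. Let $D_1,D_2,\dots$ be independent random unions of $R$-cubes, such that each cube belongs to each $D_j$ with probability at most $\rho$. Suppose there are continuous functions $W_j$ with $0\le W_j\le H(j+1)$, $W_{j+1}\ge W_j+\frac12$ and
$$\Delta W_j+f(x,W_j)+F\le M1_{D_j}.$$
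Then $v_+(F)\le CH\rho^{1/d}/R$ almost surely.
\end{lem}

\begin{proof}
For an $R$-cube $Q$, let $T_{Q,j}$ be the infimum of the times at which $u>W_j$ somewhere in $Q$. The function $z:=(u-W_j)_+$ vanishes initially and satisfies
$$z_t\le\Delta z+\Lambda z+M\sum_{Q\subset D_j}1_Q\,1_{\{t\ge T_{Q,j}\}} .$$
We have $e^{s\Delta}1_Q(x)\le2d\,e^{ds-\dist(x,Q)}$. With $\Gamma:=\Lambda+d$, Duhamel's formula gives
$$z(x,t)\le CM\sum_{Q\subset D_j}e^{\Gamma(t-T_{Q,j})-\dist(x,Q)} .$$
At the time $T_{Q',j+1}$, if it is finite, $z\ge\frac12$ somewhere in the closure of $Q'$. Hence, for $0<\gamma\le1$,
$$e^{-\gamma\Gamma T_{Q',j+1}}\le(CM)^\gamma\sum_Q1_{\{Q\subset D_j\}}\,e^{-\gamma\dist(Q,Q')}\,e^{-\gamma\Gamma T_{Q,j}} .$$
Take $\gamma:=C_1\rho^{1/d}/R$ and $\rho_0:=C_1^{-d}$, with $C_1=C_1(d)$ large. Then $\gamma R\le1$, so $(CM)^\gamma\le e$ and
$$\rho\sum_Qe^{-\gamma\dist(Q,Q')}\le C(d)\rho(\gamma R)^{-d}\le e^{-3} .$$
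Iterate the inequality down to $j=1$, bound $e^{-\gamma\Gamma T_{Q,1}}$ by $1$, and use the independence of the $D_j$. This gives $\E\,e^{-\gamma\Gamma T_{Q,j+1}}\le e^{-2j}$. By Markov's inequality and the Borel--Cantelli lemma, $T_{Q,j+1}\ge j/(\gamma\Gamma)$ for all large $j$. Therefore $v_+\le\gamma\Gamma H$.
\end{proof}

\subsection{Crossing boxes at the critical force (Theorem \ref{T2})}
Let $F=F_c$, $\eta_0:=\min(\eta,1-\eta)$ and $A:=\lceil4/\eta_0\rceil$. A \emph{box} is a triple of integers $(y,j,L)$ with $L\ge1$. Let $V$ be the Dirichlet flow from $S+j$ in $J:=[y-(A+1)L,\,y+(A+1)L]$. The box is \emph{crossed in time $\tau$} if
$$V(\cdot,\tau)\ge S+j+L\quad\text{on }[y-L,y+L].$$
Comparison with a barrier $B^-$ gives $V\le S+j+CL$. So this event depends only on obstacles within vertical distance $CL$ of the line $\eta x+j$.

\begin{lem}\label{Lbox}
Let $\delta$ be small. For all large $L$, each box $(y,j,L)$ is crossed in time $L^4$ with probability at least $1-L^{-140}$.
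\end{lem}

\begin{proof}
We may take $j=0$. Consider all paths over $J$ which start at $h^0_{n_-}$ and have increments in $\{0,1\}$. Let $\gamma:=\eta_0/8$. Since $l$ has no atom at $b$ and $K$ does not depend on $\delta$, we have $\P(l>b-K\delta)\le8^{-1/\gamma}$ for small $\delta$. Summing over paths and over subsets of sites, the probability that some path has more than $\gamma|J|$ strong sites is at most $4^{|J|}8^{-|J|}$.

Fix such a $\delta$ and put $n:=\lfloor\log L/(2\mu)\rfloor$. The probability that some path has $n$ consecutive extreme sites is at most $|J|^2\big(2\P(l>b-\nu)\big)^n$. If $\nu$ is fixed small enough, this is at most $L^{-141}$ for large $L$.

Outside these two events, Lemma \ref{Ltent} applies with $\sigma=1/L$, because $e^{-\mu n}\ge L^{-1/2}$. For $|k-y|\le L$ it gives
$$h_k-h^0_k\ge\eta_0AL-1-\gamma|J|\ge2L-1 .$$
So the least solution $W$ above $S$ at force $F_c-1/L$ exceeds $S+L$ on $[y-L,y+L]$.

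We have $V_t\ge0$ and $\int_0^\infty\!\int_JV_t\le CL^2$. So $\|V_t(\cdot,t)\|_{L^1}\le CL^{-2}$ for some $t\in[1,L^4/2]$. The function $V_t$ solves a heat equation with bounded potential and zero boundary values. Hence $V_t(\cdot,t+1)\le C_\delta L^{-2}\le1/L$. Thus $V(\cdot,t+1)$ is a supersolution at force $F_c-1/L$, and so it lies above $W$.
\end{proof}

A renormalisation in the spirit of \cite{BT} improves the polynomial crossing time to a linear one. For large constants $M$ and $L_0$, put
$$L_{k+1}:=L_k^6,\qquad\tau_0:=L_0^4,\qquad\tau_{k+1}:=L_k^5\tau_k+ML_k^4 .$$
Then $\tau_{k+1}/L_{k+1}=\tau_k/L_k+ML_k^{-2}$, so $\tau_k/L_k$ is bounded. Call a box $(y,j,L_k)$ \emph{fast} if it is crossed in time $\tau_k$.

The \emph{sub-boxes} of $(y,j,L_{k+1})$ are the boxes $(y+mL_k,\,j+rL_k,\,L_k)$, with $m\in\Z$ and $0\le r<L_k^5$, whose interval lies in $J$. Those with the same $r$ form a \emph{row}, which has at most $CL_k^5$ members.

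\begin{lem}\label{Lren}
Each box $(y,j,L_k)$ is fast with probability at least $1-L_k^{-20}$.
\end{lem}

\begin{proof}
For $k=0$ this follows from Lemma \ref{Lbox}. Consider a box of size $L_{k+1}$. Suppose that $V\ge S+j+rL_k$ at some time, on an interval centred at $y$ whose half-length $D$ is a multiple of $L_k$. Suppose all boxes in row $r$ are crossed in time $\tau$. Since $V$ increases, comparison gives $V\ge S+j+(r+1)L_k$ a time $\tau$ later, on the interval of half-length $D-AL_k$. After all $L_k^5$ rows, the half-length is $L_{k+1}$.

So the large box is fast if all its sub-boxes are crossed in time $L_k^4$ and at most $M$ rows contain a box which is not fast. The first condition fails with probability at most $CL_k^{-130}$. Rows whose indices differ by at least a constant $C_1$ are independent. Take $M:=13C_1$. If the second condition fails, then $13$ mutually independent rows each contain a box which is not fast. By induction this has probability at most $(CL_k^{10}L_k^{-20})^{13}$. The sum is at most $L_k^{-120}=L_{k+1}^{-20}$ if $L_0$ is large.
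\end{proof}

\subsection{Critical oriented percolation (Theorem \ref{T3})}
We use the following case of the theorem of Bezuidenhout and Gray \cite{BG}; see also \cite[Section 2]{HS}.

\begin{quote}
In oriented site percolation on $\Z^2$ with steps $(1,0)$ and $(1,\pm1)$, at $p=p_c$ there is almost surely no infinite open path.
\end{quote}

The next lemma is of a known type, compare \cite{Du,DST}. We include a proof for these steps.

\begin{lem}\label{Lperc}
Let $\eps>0$ and $m:=\lceil\eps n\rceil$. For large $n$, a rectangle with $n$ columns and $3m$ rows is crossed horizontally by an open path with probability at least $1/4$.
\end{lem}

\begin{proof}
Label the rows by integers. Let $\xi_k^E$ be the set of heights reached in column $k$ by paths which start from $E$ in column $0$ and are open in the columns $1,\dots,k$. By the subadditive ergodic theorem \cite{Lg}, as in \cite{Du}, $k^{-1}\max\xi_k^{(-\infty,0]}$ converges almost surely to a constant $\alpha$.

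Suppose $\alpha>0$. Put $r_k:=\max\xi_k^{(-\infty,N]}$ and $\ell_k:=\min\xi_k^{[-N,\infty)}$. By symmetry, for large $N$ there is positive probability that $\ell_k\le r_k$ for all $k$. On this event $\xi_k^{[-N,N]}=\xi_k^\Z\cap[\ell_k,r_k]$, by induction on $k$. Indeed, if a point of $[\ell_{k+1},r_{k+1}]$ has a predecessor above $r_k$, then $r_k$ is also a predecessor, and likewise for $\ell_k$. This set contains $r_k$, so there is an infinite open path. Hence $\alpha\le0$.

Let $G$ be the event that all paths from $[0,m)$ stay in $[-m,2m)$ up to column $n$. We have shown that $\P(G)\to1$. Divide each column into blocks of $m$ sites, and let $X$ be the number of blocks of column $n$ reached from $[0,m)$. The expected number of blocks reached in column $kn$ is at most $(\E X)^k$. Since $\E X$ is continuous in $p$, the inequality $\E X<1$ would exclude percolation slightly above $p_c$. Therefore
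$$1\le\E X\le3\,\P(G\cap\{X\ge1\})+(2/\eps+3)\,\P(G^c),$$
and the claim follows.
\end{proof}

\section{Final Argumentation}

\subsection{Proof of Theorem \ref{T1}}
Since $f\le f_a$, the function $w_*$ is a supersolution for $F\le F_0$. So the interface is pinned at these forces. Let now $F=F_0+\eps$ with $\eps\in(0,1)$. Larger forces are covered by comparison.

\emph{Upper bound.} As $a<b$, there is $\pi_0<1$ with $\pi(s)\le\pi_0$ for small $s$. Choose $\alpha\le1/4$ so small that
$$-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)\le\tfrac14|\log\pi_0| .$$
Apply Lemma \ref{Lbar}. The sets $D_j$ depend on different rows of obstacles, so they are independent. For small $\eps$, a given cube belongs to $D_j$ with probability at most
$$\sum_{k<\alpha R^d}\binom{R^d}{k}\pi(K\eps)^{R^d-k}\le\pi(K\eps)^{R^d/2}=:\rho .$$
Lemma \ref{Lslow} gives $v_+\le C\rho^{1/d}$. Since $R\ge c\eps^{-1/4}$, this is (2).

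\emph{Lower bound.} Now let $R=R(\eps/2)$ as in Lemma \ref{Ldyn}. The points of $(2\lceil R\rceil+2)\Z^d$ are $j$-weak independently of each other, with a probability $\rho'\ge\pi(c\eps)^{CR^d}>0$. Let $x_{j+1}$ be the $j$-weak point of this lattice closest to the origin, with ties broken by a fixed rule. The sequence $(x_j)_{j\ge1}$ is stationary with finite range of dependence, and $\E|x_j|\le CR\rho'^{-1/d}$. Put $x_0:=0$, $t_0:=0$ and
$$t_{j+1}:=t_j+T_0\big(|x_{j+1}-x_j|_1+d(R+1)\big)+T_1 .$$
We claim that, for all $y\in\Z^d$,
\begin{equation}\label{cone}
u\big(\cdot,\,t_j+T_0|y-x_j|_1\big)\ge j\quad\text{on }B_n(y).
\end{equation}
This holds for $j=0$. Assume it for $j$. The balls $B_n(y')$ with $|y'-y|_1\le d(R+1)$ cover $B_R(y)$. So $u\ge j$ on $B_R(y)$ at the time $t_{j+1}-T_1+T_0|y-x_{j+1}|_1$. Lemma \ref{Ldyn}(2) gives \eqref{cone} for $j+1$ at $y=x_{j+1}$. Lemma \ref{Ldyn}(1) extends it to all $y$, one lattice step at a time.

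By the ergodic theorem, $|x_j|/j\to0$, and $t_j/j$ has a limit which is at most $C(R\rho'^{-1/d}+T_1)$. Hence
$$v_-(F)\ge\frac{c}{R\,\pi(c\eps)^{-CR^d}+e^{CR}/\eps}>0 .$$
This completes (1). In the non-degenerate case $R\le C\eps^{-1/4}$, and (3) follows because $|\log\pi(c\eps)|\ge|\log\pi_0|$ for small $\eps$.\qed

\subsection{Proof of Theorem \ref{T2}}
Take $F_c$ from Definition \ref{Dblock}. By Lemma \ref{LFc}, $F_c=b-1+O(\delta)$.

Let $F<F_c$. Choose a blocking force $F'>F$, with supersolution $Z$ and finite set $E$ of obstacles of strength $b$. Almost surely there are arbitrarily large integers $m$ such that all obstacles in $E+(0,m)$ have strength at least $b-(F'-F)/\|\phi\|_\infty$. For these $m$, $Z+m$ is a supersolution at force $F$ in the random medium. Since $0<\eta<1$, it lies above $\eta x$ when $m$ is large. So the interface is pinned.

By comparison, it remains to treat $F=F_c$. Choose an integer $j$ with $S+j\le\eta x$. By Lemma \ref{Lren} and the Borel--Cantelli lemma, almost surely all sub-boxes of $(0,j,L_{k+1})$ are fast, for all large $k$. The row by row comparison in the proof of that lemma gives
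$$u(\cdot,t)\ge S+j+rL_k\quad\text{on }[-L_{k+1},L_{k+1}],\qquad\text{for }t\ge r\tau_k,\quad0\le r\le L_k^5 .$$
For large $k$ we have $\tau_{k+1}\le2L_k^5\tau_k$. So for $t\in[\tau_k,\tau_{k+1}]$ we can take $r\ge t/(2\tau_k)$. Therefore
$$v_-(F_c)\ge v_0:=\inf_k\frac{L_k}{2\tau_k}>0 .\qed$$

\subsection{Proof of Theorem \ref{T3}}
By comparison, it suffices to prove the first assertion for $F=11$ and the second for $F=12$.

Suppose $u(x,t)$ stays bounded for some $x$. By \eqref{har}, $\int^\infty\sup_Bu_t\,dt<\infty$ for every bounded interval $B$. So $u$ converges to a nonnegative stationary solution. By Lemma \ref{Lflat}(2) and the theorem of Bezuidenhout and Gray, this has probability zero.

For the second assertion, fix an integer $N$ with $2/N+(3/4)^N\le\rho_0$. Let $\eps>0$, let $n$ be large, and put
$$m:=\lceil\eps n\rceil,\qquad H:=3mN+10,\qquad R:=\lfloor n/N\rfloor .$$
For each $j\ge1$, cut the columns into groups of $n$ consecutive ones. Choose the offsets of these partitions uniformly, independently of each other and of the medium. Call a group \emph{good} if an open path crosses it at heights in $[jH+1,(j+1)H-5]$. This strip contains $N$ disjoint rectangles as in Lemma \ref{Lperc}. So a group is good with probability at least $1-(3/4)^N$.

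For a good group $I$, let $W_I$ be the supersolution of Lemma \ref{Lflat}(1). Let $\zeta_I$ be a smooth cut-off function which vanishes near the ends of $I$ and equals $1$ at distance at least $1$ from them. Put
$$W_j:=jH+\sum_{I\text{ good}}\zeta_I\,(W_I-jH).$$
Then $jH\le W_j\le(j+1)H-2$, and $W_j''+f(x,W_j)+F\le C_\delta H$ everywhere.

Let $D_j$ be the union of the $R$-cubes which meet a group that is not good, or which come within distance $2$ of the end of a group. Outside $D_j$, $W_j$ is a supersolution. The sets $D_j$ are independent. A given cube belongs to $D_j$ with probability at most $(R+6)/n+(3/4)^N\le\rho_0$.

For large $n$, Lemma \ref{Lslow} applies with $M=C_\delta H$. It gives $v_+\le CH/R\le CN^2\eps$, with $C$ independent of $\eps$. Since $\eps$ is arbitrary, $v_+=0$.\qed

\begin{thebibliography}{99}

\bibitem{Ar} D.~G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. 73 (1967), 890--896.

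\bibitem{BG} C.~Bezuidenhout and L.~Gray, \emph{Critical attractive spin systems}, Ann. Probab. 22 (1994), 1160--1194.

\bibitem{BT} T.~Bodineau and A.~Teixeira, \emph{Interface motion in random media}, Comm. Math. Phys. 334 (2015), 843--865.

\bibitem{BN} S.~Brazovskii and T.~Nattermann, \emph{Pinning and sliding of driven elastic systems: from domain walls to charge density waves}, Adv. Phys. 53 (2004), 177--252.

\bibitem{CDL} J.~Coville, N.~Dirr and S.~Luckhaus, \emph{Non-existence of positive stationary solutions for a class of semi-linear PDEs with random coefficients}, Netw. Heterog. Media 5 (2010), 745--763.

\bibitem{DDS} N.~Dirr, P.~W. Dondl and M.~Scheutzow, \emph{Pinning of interfaces in random media}, Interfaces Free Bound. 13 (2011), 411--421.

\bibitem{DY} N.~Dirr and N.~K. Yip, \emph{Pinning and de-pinning phenomena in front propagation in heterogeneous media}, Interfaces Free Bound. 8 (2006), 79--109.

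\bibitem{DS12} P.~W. Dondl and M.~Scheutzow, \emph{Positive speed of propagation in a semilinear parabolic interface model with unbounded random coefficients}, Netw. Heterog. Media 7 (2012), 137--150.

\bibitem{DS17} P.~W. Dondl and M.~Scheutzow, \emph{Ballistic and sub-ballistic motion of interfaces in a field of random obstacles}, Ann. Appl. Probab. 27 (2017), 3189--3200.

\bibitem{Du} R.~Durrett, \emph{Oriented percolation in two dimensions}, Ann. Probab. 12 (1984), 999--1040.

\bibitem{DST} R.~Durrett, R.~H. Schonmann and N.~I. Tanaka, \emph{The contact process on a finite set. III. The critical case}, Ann. Probab. 17 (1989), 1303--1321.

\bibitem{FI} J.~Fischer and J.~Ingmanns, \emph{A sufficient criterion for ballistic behavior of forced geometric motions in random environments}, arXiv:2611.32724.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

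\bibitem{HS} I.~Hartarsky and R.~Szab\'o, \emph{Generalised oriented site percolation}, arXiv:2103.15621.

\bibitem{JKK} H.~Jeong, B.~Kahng and D.~Kim, \emph{Facet formation in the negative quenched Kardar--Parisi--Zhang equation}, Phys. Rev. E 59 (1999), 1570.

\bibitem{Li} I.~M. Lifshitz, \emph{The energy spectrum of disordered systems}, Adv. Phys. 13 (1964), 483--536.

\bibitem{Lg} T.~M. Liggett, \emph{An improved subadditive ergodic theorem}, Ann. Probab. 13 (1985), 1279--1285.

\bibitem{NF} O.~Narayan and D.~S. Fisher, \emph{Threshold critical dynamics of driven interfaces in random media}, Phys. Rev. B 48 (1993), 7030.

\bibitem{TL} L.-H. Tang and H.~Leschhorn, \emph{Pinning by directed percolation}, Phys. Rev. A 45 (1992), R8309.

\bibitem{Vo} T.~Vojta, \emph{Rare region effects at classical, quantum and nonequilibrium phase transitions}, J. Phys. A 39 (2006), R143--R205.

\end{thebibliography}

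\end{document}
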